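\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Notation}[Thm]{Notation}

\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Secant varieties of minimal degree are determinantal]{A short proof that higher secant varieties of minimal degree are determinantal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe and Kwak extended the del Pezzo--Bertini classification to higher secant varieties: in codimension at least two, a $q$-secant variety of minimal degree is defined by the minors of a $1$-generic matrix of scroll type or of Veronese type.

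We give a short proof of their theorem. The matrix is written down in one step, from the hyperplanes tangent to the variety at subsets of $q+1$ or $q+2$ general points. The construction needs no induction, no inner projections and no syzygies. In codimension at least two it also reproves the weak form of the generalized Bronowski conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. We fix an integer $q\geq1$ and an integral projective variety $X\subset\mathbb P^r$ lying in no hyperplane. The $(q-1)$-planes spanned by points of $X$ sweep out a set whose closure is the \emph{$q$-secant variety} $S^q(X)$. Its codimension is always denoted by $e$.

Ciliberto and Russo \cite[Theorem 4.2]{CR} proved that
$$
\deg S^q(X)\geq\binom{e+q}{q},
$$
and $S^q(X)$ is said to have \emph{minimal degree} in the case of equality. They also showed that equality passes to a \emph{general $(q-1)$-tangential projection}, the image of $X$ under projection from the span of $q-1$ general tangent spaces: this image is then a variety of minimal degree in the classical sense. By the theorem of del Pezzo and Bertini, for $e\geq2$ it is a rational normal scroll or a cone over the Veronese surface $\nu_2(\mathbb P^2)\subset\mathbb P^5$. So it is defined by the $2$-minors of a $2\times(e+1)$ matrix or of a symmetric $3\times3$ matrix.

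Choe and Kwak found the corresponding description of $S^q(X)$ itself. A matrix $M$ of linear forms is \emph{$1$-generic} if $u^TMv\neq0$ for all nonzero constant vectors $u,v$. We call $M$ an \emph{$X$-matrix} if it is $1$-generic and its $2$-minors vanish on $X$. In the terminology of \cite{CK2}, $S^q(X)$ is of
\begin{enumerate}
\item \emph{scroll type} if there is an $X$-matrix of size $(q+1)\times(e+q)$; and
\item \emph{Veronese type} if $e=3$ and there is a symmetric $X$-matrix of size $(q+2)\times(q+2)$.
\end{enumerate}
Such a matrix is called a \emph{determinantal presentation}. Our purpose is a short proof of the following result.

\begin{Thm}[{Choe--Kwak \cite[Theorem 1.1]{CK2}}]\label{main}
Let $S^q(X)$ have minimal degree and codimension $e\geq2$.
\begin{enumerate}
\item $S^q(X)$ is of scroll type or of Veronese type, and the $(q+1)$-minors of a determinantal presentation generate its homogeneous ideal.
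\item For $e=3$, it is of Veronese type without being of scroll type exactly when a general $(q-1)$-tangential projection of $X$ is a cone over $\nu_2(\mathbb P^2)$.
\end{enumerate}
\end{Thm}

Our construction of the matrix uses only the tangential projections. We therefore obtain the next statement at the same time.

\begin{Thm}\label{equiv}
For $e\geq2$, the following are equivalent:
\begin{enumerate}
\item $S^q(X)$ has minimal degree;
\item a general $(q-1)$-tangential projection of $X$ has minimal degree;
\item $S^q(X)$ is of scroll type or of Veronese type.
\end{enumerate}
\end{Thm}

The implication $(2)\Rightarrow(1)$ is the weak form of the generalized Bronowski conjecture. It is also due to Choe and Kwak \cite[Theorem 1.4]{CK1}, who prove it for $e\geq1$ and use it to determine the Betti table of $S^q(X)$.

The proof of Theorem \ref{main} in \cite{CK2}, the only earlier one we know, is a double induction on $e$ and $q$ through inner and tangential projections. Its base case $e=2$ combines that Betti table \cite[Theorem 1.1]{CK1}, the Hilbert--Burch theorem and a bound on the rank of Koszul classes \cite[Corollary 4.3]{CK1}. Its inductive step uses three gluing propositions and a uniqueness theorem. None of these is needed here. To construct the matrix we quote only Terracini's lemma and the theorems of Ciliberto--Russo and del Pezzo--Bertini recalled above, which underlie \cite{CK2} as well. We do owe to \cite{CK2} the idea of assembling the matrix from those of projections, and the way of normalizing a matrix at general points (Lemma \ref{basic}).

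The new point is that the small matrices are automatically compatible. In the scroll case, take general points $z_0,\dots,z_q$ of $X$, and let $R_i$ be the space of linear forms vanishing at $z_i$ and on the tangent spaces at the other $q$ points. It has dimension $e-1>0$. The scroll obtained by projecting from all the tangent spaces except those at $z_i$ and $z_j$ supplies a rational function $t_{ij}$ with $t_{ij}R_j=R_i$. A rational function that preserves a nonzero finite-dimensional space is constant. Hence $t_{ij}=s_i/s_j$ up to scalars, and the $s_i$ are the ratios between the rows of the desired matrix. In the Veronese case, each entry of the matrix is determined up to a scalar by its vanishing at $q+2$ general points.

Section \ref{prelim} fixes notation and states the three quoted results. The matrices are constructed in Section \ref{matrices}, and the theorems are deduced in Section \ref{proofs}. In Section \ref{comments} we recover the uniqueness of the presentation and the decomposition of $\mathcal O_X(1)$ given in \cite{CK2}.

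\section{Preliminaries on tangential projections}\label{prelim}

\begin{Notation}
\leavevmode
\begin{itemize}
\item $V$ is the space of linear forms on $\mathbb P^r$, and $K$ is the function field of the affine cone over $X$. Since $X$ is nondegenerate, $V\subset K$.
\item $X^\circ$ is the set of nonzero smooth points of that cone. Points of $X$ are represented by points of $X^\circ$, so that linear forms have values at them. A \emph{general} $k$-tuple is one in a suitable dense open subset of $(X^\circ)^k$.
\item For a tuple $Z$ of points of $X^\circ$, $V(-Z)$ is the space of linear forms vanishing at these points, and $V(-2Z)\subseteq V(-Z)$ is the space of those vanishing on the tangent spaces there. Thus $\ell\in V(-2z)$ if and only if $\ell\in\mathfrak m_z^2\subset\mathcal O_{X^\circ,z}$.
\item The tangential projection $Y_Z$ is the closure of the image of $X$ under the map given by $V(-2Z)$. The linear forms on its ambient space are the elements of $V(-2Z)$, and $Y_\emptyset=X$.
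\item For $\Gamma=(z_0,z_1,\dots)$, the tuples $\Gamma_i$, $\Gamma_{ij}$ and $\Gamma_{ijk}$ are obtained by \emph{omitting} the points with the indicated indices.
\end{itemize}
\end{Notation}

The first two results below are stated in \cite{CR} over $\mathbb C$, with $k=q-1$ as index. They hold over $\Bbbk$ by the Lefschetz principle; see also \cite[Section 2]{CK1}.

\begin{Thm}[{Terracini; see \cite[Theorem 1.1]{CR}}]\label{terracini}
If $Z$ is a general $q$-tuple, then $\dim V(-2Z)=e$.
\end{Thm}

\begin{Thm}[{Ciliberto--Russo \cite[Lemma 1.13 and Theorem 4.2]{CR}}]\label{cr}
Let $e\geq1$, and let $Z$ be a general $(q-1)$-tuple. Then $Y_Z$ has codimension $e$. Moreover $\deg S^q(X)\geq\binom{e+q}{q}$, and equality implies $\deg Y_Z=e+1$.
\end{Thm}

Rational normal scrolls are allowed to be cones. Those of codimension $e$ are exactly the zero loci of the $2$-minors of $1$-generic $2\times(e+1)$ matrices \cite[Appendix A2H]{E2}. A cone over $\nu_2(\mathbb P^2)$, possibly with empty vertex, is defined by the $2$-minors of a generic symmetric $3\times3$ matrix, which is $1$-generic too. No variety is of both kinds. Indeed, a scroll contains linear spaces as divisors, whereas such a divisor on a cone over $\nu_2(\mathbb P^2)$ would give a line on $\nu_2(\mathbb P^2)$.

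\begin{Thm}[{del Pezzo--Bertini; see \cite[Theorem 1]{EH}}]\label{dpb}
A nondegenerate integral projective variety of codimension $e\geq2$ and degree $e+1$ is a rational normal scroll or a cone over $\nu_2(\mathbb P^2)$.
\end{Thm}

Accordingly, we define two disjoint subsets of $(X^\circ)^{q-1}$:
\begin{align*}
\Omega_{\mathrm S}&=\{Z: Y_Z\text{ is a rational normal scroll of codimension }e\},\\
\Omega_{\mathrm V}&=\{Z: Y_Z\text{ is a cone over }\nu_2(\mathbb P^2)\}.
\end{align*}

\section{Linear matrices and general points}\label{matrices}

Rows and columns are numbered from $0$. We write $E_l$ for a matrix, of the size required by the context, with $1$ in position $(l,l)$ and $0$ elsewhere. Parts (2) and (3) of the next lemma are the elementary facts behind \cite[Remark 3.8]{CK2}.

\begin{Lem}\label{basic}
Let $M=(m_{ij})$ be an $a\times b$ matrix of linear forms whose $2$-minors vanish on $X$.
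\begin{enumerate}
\item If the rows of $M$ are linearly independent over $\Bbbk$, and so are the columns, then $M$ is $1$-generic.
\item Let $M$ be $1$-generic, and let $z_0,\dots,z_{k-1}$ be general, where $k\leq\min\{a,b\}$. After replacing $M$ by $AMB^T$ with $A,B$ constant and invertible, we have $M(z_l)=E_l$ for all $l$. If $M$ is symmetric, we can take $A=B$.
\item If $z\in X^\circ$ and $M(z)=E_l$, then $m_{ij}\in V(-2z)$ for all $i,j\neq l$.
\end{enumerate}
\end{Lem}

\begin{proof}
Over $K$ the matrix has rank at most one, so $M=st^T$ with $s\in K^a$ and $t\in K^b$.

(1) If $u^TMv=(u^Ts)(t^Tv)$ is zero, then one factor is zero. Hence $u^TM=0$ or $Mv=0$.

(2) The entries of $s$ are linearly independent over $\Bbbk$, so the values of $s$ span $\Bbbk^a$ and the vectors $s(z_l)$ are independent. The same holds for $t$. Choose $A$ and $B$ carrying these vectors to the first $k$ standard basis vectors. If $M$ is symmetric, then $t=fs$ with $f\in K^*$, and we use the vectors $\sqrt{f(z_l)}\,s(z_l)$ on both sides.

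(3) We have $m_{ij}=m_{il}m_{lj}/m_{ll}\in\mathfrak m_z^2$.
\end{proof}

We shall use all the $(q-1)$-tangential projections attached to one tuple $\Gamma$. The next lemma only says that they can be taken general simultaneously.

\begin{Lem}\label{general}
\leavevmode
\begin{enumerate}
\item Let $\Omega_{\mathrm S}$ be dense and $\Gamma=(z_0,\dots,z_q)$ general. For all $i\neq j$ there is a $2\times(e+1)$ $X$-matrix $P$ with entries in $V(-2\Gamma_{ij})$ such that $P(z_j)=E_0$ and $P(z_i)=E_1$.
\item Let $\Omega_{\mathrm V}$ be dense and $\Gamma=(z_0,\dots,z_{q+1})$ general. For all distinct $i,j,k$ there is a symmetric $3\times3$ $X$-matrix $P$ with entries in $V(-2\Gamma_{ijk})$ whose values at $z_i,z_j,z_k$ are $E_0,E_1,E_2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix the indices. The pairs $(\Gamma,P)$ as in the statement form a locally closed set, since $1$-genericity is an open condition and the other conditions are closed. By Chevalley's theorem, the tuples $\Gamma$ that admit a $P$ form a constructible set. This set is dense, by Lemma \ref{basic}(2) applied to the matrix defining $Y_Z$ for each $Z$ in $\Omega_{\mathrm S}$, respectively $\Omega_{\mathrm V}$. So it contains a dense open set. Now intersect over the finitely many choices of indices.
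\end{proof}

\subsection{The scroll case}

We use the following observation. If $R\subset K$ is a nonzero finite-dimensional $\Bbbk$-subspace and $f\in K$, then
\begin{equation}\label{eigen}
fR\subseteq R\quad\Longrightarrow\quad f\in\Bbbk .
\end{equation}
Indeed, multiplication by $f$ has an eigenvector in $R$, and $K$ is a field.

\begin{Prop}\label{scroll}
If $e\geq2$ and $\Omega_{\mathrm S}$ is dense, then $S^q(X)$ is of scroll type.
\end{Prop}

\begin{proof}
Let $\Gamma=(z_0,\dots,z_q)$ be general, and put
$$
N_i=V(-2\Gamma_i),\qquad R_i=N_i\cap V(-\Gamma).
$$
By Theorem \ref{terracini}, $\dim N_i=e$. For $i\neq j$, write the matrix of Lemma \ref{general}(1) as
$$
P=\begin{pmatrix}x&y&\rho\\ y'&x'&\rho'\end{pmatrix},
$$
where $\rho$ and $\rho'$ are rows of length $e-1$. Here $x(z_j)=x'(z_i)=1$, and all entries other than $x,x'$ lie in $V(-\Gamma)$. By Lemma \ref{basic}(3) at $z_i$, the $e$ forms $x,\rho$ lie in $N_j$. They are independent because $P$ is $1$-generic. So they are a basis of $N_j$, and $\rho$ is a basis of $R_j$. In the same way $\rho'$ is a basis of $R_i$. The second row of $P$ is $t_{ij}$ times the first for some $t_{ij}\in K^*$, and therefore
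\begin{equation}\label{transition}
t_{ij}R_j=R_i,\qquad t_{ij}N_j=\langle y',\rho'\rangle\subseteq V(-\Gamma).
\end{equation}

Set $s_0=1$ and $s_i=t_{i0}$ for $i\geq1$, so that $R_i=s_iR_0$. Then $t_{ij}s_j/s_i$ preserves $R_0$, which has dimension $e-1>0$. By \eqref{eigen} it is a nonzero constant, and \eqref{transition} gives
\begin{equation}\label{key}
(s_i/s_j)\,N_j\subseteq V(-\Gamma)\qquad\text{for all }i\neq j.
\end{equation}

Choose $x_j\in N_j$ with $x_j(z_j)=1$, and a basis $\rho_1,\dots,\rho_{e-1}$ of $R_0$. Define a $(q+1)\times(e+q)$ matrix of rank one over $K$ by
$$
M=\begin{pmatrix}s_0\\ \vdots\\ s_q\end{pmatrix}
\begin{pmatrix}\dfrac{x_0}{s_0}&\cdots&\dfrac{x_q}{s_q}&\rho_1&\cdots&\rho_{e-1}\end{pmatrix}.
$$
Its diagonal entries are the $x_j$. All its other entries lie in $V(-\Gamma)$, by \eqref{key} and because $s_iR_0=R_i$. Thus $M$ is a matrix of linear forms, its $2$-minors vanish on $X$, and $M(z_j)=E_j$ for $0\leq j\leq q$.

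Evaluating at the $z_j$ shows that the rows of $M$ are independent, and that a relation among the columns can involve only the last $e-1$ of them. These are independent since the $\rho_k$ are. By Lemma \ref{basic}(1), $M$ is $1$-generic.
\end{proof}

\begin{Ex}
Let $X=\nu_3(\mathbb P^2)$ and $q=2$, so that $e=4$. Choose coordinates $u_0,u_1,u_2$ on $\mathbb P^2$ for which $\Gamma$ consists of the coordinate points. Then
$$
R_i=u_i\langle u_0u_1,u_0u_2,u_1u_2\rangle,\qquad N_i=\langle u_i^3\rangle\oplus R_i,
$$
and we may take $s_i=u_i/u_0$. The construction returns the catalecticant matrix
$$
(u_0,u_1,u_2)^T(u_0^2,u_1^2,u_2^2,u_0u_1,u_0u_2,u_1u_2).
$$
\end{Ex}

\subsection{The Veronese case}

\begin{Prop}\label{veronese}
If $e=3$ and $\Omega_{\mathrm V}$ is dense, then $S^q(X)$ is of Veronese type.
\end{Prop}

\begin{proof}
Let $\Gamma=(z_0,\dots,z_{q+1})$ be general, and put
$$
L_{ii}=V(-2\Gamma_i),\qquad L_{ij}=L_{ji}=V(-2\Gamma_{ij})\cap V(-\Gamma)\quad(i\neq j).
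$$
These spaces have dimension at most one. Indeed, $W=V(-2\Gamma_{ij})$ has dimension $3$ by Theorem \ref{terracini}. The general points $z_i,z_j$ impose two conditions on $W$, which cut out $L_{ij}$. Next, take independent $f,g\in W$. In characteristic zero $g\,df-f\,dg$ is nonzero at the general point $z_j$, so $L_{ii}=W\cap V(-2z_j)$ meets $\langle f,g\rangle$ only in $0$.

For distinct $i,j,k$, take the matrix $P$ of Lemma \ref{general}(2), and label its rows and columns by $i,j,k$. Its values at $z_i,z_j,z_k$, together with Lemma \ref{basic}(3), show that $P_{ab}\in L_{ab}$ for all $a,b\in\{i,j,k\}$. No entry of $P$ is zero. So $L_{ab}$ is the line spanned by $P_{ab}$, and the generator of $L_{aa}$ does not vanish at $z_a$.

Choose $p\in X^\circ$ at which no generator of any of the lines $L_{ij}$ vanishes, and define a symmetric matrix $M=(m_{ij})_{0\leq i,j\leq q+1}$ by
$$
m_{ij}\in L_{ij},\qquad m_{ij}(p)=1.
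$$
Given $i$ and $j$, take $P$ for a triple of indices containing $\{0,i,j\}$. Then $m_{ab}=P_{ab}/P_{ab}(p)$ for $a,b$ in this triple. Dividing the identity $P_{00}P_{ij}=P_{i0}P_{0j}$ on $X^\circ$ by its value at $p$, we get
$$
m_{00}m_{ij}=m_{i0}m_{0j}\quad\text{in }K.
$$
Hence $M$ has rank one over $K$. Finally, $M(z_l)$ is a nonzero multiple of $E_l$ for each $l$. So the rows of $M$ are independent, as are its columns, and $M$ is $1$-generic by Lemma \ref{basic}(1).
\end{proof}

\subsection{Consequences of a determinantal presentation}

The construction is now complete. For completeness we include the easy converse statements, whose proofs are essentially those of \cite[Theorem 3.4 and Remark 3.8]{CK2}. They use two standard facts about ideals of minors.

\begin{Thm}\label{minors}
Let $M$ be an $a\times b$ matrix of linear forms with $2\leq a\leq b$.
\begin{enumerate}
\item \textup{(Eisenbud \cite{E1}, Eagon--Northcott \cite{EN})} If $M$ is $1$-generic, its $a$-minors generate a prime ideal of codimension $b-a+1$ and degree $\binom{b}{a-1}$.
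\item \textup{(J\'ozefiak \cite{J})} If $M$ is symmetric and its $(a-1)$-minors generate an ideal of codimension at least $3$, then this ideal is Cohen--Macaulay of codimension $3$ with a linear resolution, and hence has degree $\binom{a+1}{3}$.
\end{enumerate}
\end{Thm}

\begin{Prop}\label{converse}
Let $e\geq2$, and let $M$ be a determinantal presentation of $S^q(X)$.
\begin{enumerate}
\item The $(q+1)$-minors of $M$ generate the ideal $I$ of $S^q(X)$, and $S^q(X)$ has minimal degree.
\item If $M$ is of scroll type, then $\Omega_{\mathrm S}$ contains a dense open set.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $J$ be the ideal of $(q+1)$-minors. A sum of $q$ matrices of rank at most one has rank at most $q$, so $J\subseteq I$. In the scroll case, $J$ is prime of codimension $e$ and degree $\binom{e+q}{q}$, so $J=I$.

In the Veronese case, arrange that $M(z_l)=E_l$ for $0\leq l\leq q$. At the vector $w=z_0+\dots+z_q$ we have $M(w)=\diag(1,\dots,1,0)$. The $(q+1)$-minors avoiding row $0$ generate a prime ideal of codimension $2$. They vanish at $w$ while $J$ does not, so $\codim J\geq3$. Hence $J$ is unmixed of codimension $3$ and degree $\binom{q+3}{3}$. Its minimal prime $I$ has at least this degree by Theorem \ref{cr}, which forces $J=I$.

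(2) Let $Z=(z_0,\dots,z_{q-2})$ be general, and arrange that $M(z_l)=E_l$ for these points. Deleting the first $q-1$ rows and columns leaves a $2\times(e+1)$ $X$-matrix, whose entries lie in $V(-2Z)$ by Lemma \ref{basic}(3). It defines a scroll of codimension $e$ containing $Y_Z$. Since $Y_Z$ also has codimension $e$, the two coincide.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[\bf Proof of Theorem \ref{equiv}]
Theorem \ref{cr} gives $(1)\Rightarrow(2)$, and Proposition \ref{converse}(1) gives $(3)\Rightarrow(1)$. Assume (2). By Theorem \ref{dpb}, $\Omega_{\mathrm S}\cup\Omega_{\mathrm V}$ contains a dense open set. If $\Omega_{\mathrm S}$ is dense, then $S^q(X)$ is of scroll type by Proposition \ref{scroll}. Otherwise $\Omega_{\mathrm V}$ contains a dense open set. Then $e=3$, and $S^q(X)$ is of Veronese type by Proposition \ref{veronese}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
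Part (1) follows from Theorem \ref{equiv} and Proposition \ref{converse}(1). For (2), we have just seen that $\Omega_{\mathrm V}$ contains a dense open set if $S^q(X)$ is not of scroll type. Conversely, suppose that $\Omega_{\mathrm V}$ contains a dense open set. Then $S^q(X)$ is of Veronese type by Proposition \ref{veronese}. It is not of scroll type by Proposition \ref{converse}(2), because $\Omega_{\mathrm S}\cap\Omega_{\mathrm V}=\emptyset$.
\end{proof}

\section{Comments}\label{comments}

\begin{Rmk}
For $e\geq2$, a presentation of a given type is unique up to row and column operations \cite[Proposition 4.1]{CK2}. This is an ingredient of the original proof, and here it can be read off from the construction. Let $M,M'$ be two presentations of the same type, both normalized at a general $\Gamma$ as in Lemma \ref{basic}(2).

In the scroll case, Lemma \ref{basic}(3) shows that in row $i$ of either matrix the diagonal entry lies in $N_i$, and the last $e-1$ entries are a basis of $R_i$. By \eqref{eigen}, the ratio $s_i$ of row $i$ to row $0$ is the same for both matrices up to a constant. We remove this constant by scaling row $i$ and column $i$ of $M'$ inversely. With $s=(s_0,\dots,s_q)^T$, the last $e-1$ columns of each matrix now span $sR_0$. For $j\leq q$ the two $(j,j)$-entries differ by an element of $R_j=s_jR_0$, so the two $j$-th columns differ by an element of $sR_0$. Thus $M$ and $M'$ have the same column span.

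In the Veronese case, the $(i,j)$-entries of both matrices span $L_{ij}$. After congruences by diagonal matrices, all entries take the value $1$ at $p$, and then $M=M'$.
\end{Rmk}

\begin{Rmk}
For smooth $X$, Choe and Kwak derive from Theorem \ref{main} a decomposition of $\mathcal O_X(1)$ \cite[Theorem 1.2]{CK2}. As in their paper, it suffices to remove fixed divisors. Let $M=(m_{ij})$ be a presentation. Let $f$ and $g$ be sections defining the fixed divisors of the linear systems spanned by column $0$ and by row $0$, with $f=g$ in the Veronese case. Then
$$
m_{ij}=\sigma_i\tau_j\beta,\qquad\text{where}\quad\sigma_i=m_{i0}/f,\quad\tau_j=m_{0j}/g,\quad\beta=fg/m_{00}.
$$
The $\sigma_i$ and the $\tau_j$ are bases of linear systems without fixed components, in line bundles $L_1$ and $L_2$. Along each prime divisor some $\sigma_i\tau_j$ is not identically zero, so $\beta$ has no poles. Its divisor $B$ is therefore effective, and $\mathcal O_X(1)(-B)=L_1\otimes L_2$. In the scroll case the two systems have dimensions $q$ and $e+q-1$. In the Veronese case they coincide and have dimension $q+1$.
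\end{Rmk}

\begin{Rmk}
In Proposition \ref{scroll}, the hypothesis $e\geq2$ serves only to ensure that $R_0\neq0$, so that \eqref{eigen} applies. It cannot be dropped: the quartic hypersurface $S^3(\nu_3(\mathbb P^2))$ has minimal degree but no determinantal presentation \cite[Remark 5.4]{CK2}.
\end{Rmk}

\begin{thebibliography}{CK2}

\bibitem[CK1]{CK1}
J. Choe and S. Kwak, \emph{A matryoshka structure of higher secant varieties and the generalized Bronowski's conjecture}, Adv. Math. \textbf{406} (2022), 108526; arXiv:2103.02412.

\bibitem[CK2]{CK2}
J. Choe and S. Kwak, \emph{Determinantal characterization of higher secant varieties of minimal degree}, arXiv:2207.06851 (2022).

\bibitem[CR]{CR}
C. Ciliberto and F. Russo, \emph{Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. \textbf{200} (2006), 1--50; arXiv:math/0406494.

\bibitem[EN]{EN}
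J. A. Eagon and D. G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.

\bibitem[E1]{E1}
D. Eisenbud, \emph{Linear sections of determinantal varieties}, Amer. J. Math. \textbf{110} (1988), 541--575.

\bibitem[E2]{E2}
D. Eisenbud, \emph{The geometry of syzygies}, Graduate Texts in Mathematics, vol. 229, Springer, New York, 2005.

\bibitem[EH]{EH}
D. Eisenbud and J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math., vol. 46, Part 1, Amer. Math. Soc., 1987, pp. 3--13.

\bibitem[J]{J}
T. J\'ozefiak, \emph{Ideals generated by minors of a symmetric matrix}, Comment. Math. Helv. \textbf{53} (1978), 595--607.

\end{thebibliography}

\end{document}
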